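\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{oproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{case}{Case}

\newcommand{\LD}{\gamma^{LD}}
\newcommand{\caseend}{\hfill$\blacktriangleleft$}

\title{Tight bounds for locating-dominating sets\\ in regular and bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how large the location-domination number of a connected graph of order $n$ can be when its degrees are bounded and twins are allowed. For $r$-regular graphs, we prove the upper bound $n-(\frac53-o(1))\frac nr+2$, where $o(1)$ tends to zero as $r$ grows, and we show that the constant $\frac53$ is optimal. For graphs of maximum degree $\Delta\geq3$, we find the exact maximum for every $n$ and $\Delta$. In particular, it is $\lfloor(3n+2)/5\rfloor$ for subcubic graphs with $n\geq5$. We also construct arbitrarily large connected cubic graphs with location-domination number $13n/28$.
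\end{abstract}

\section{Introduction}

This article concerns the largest possible location-domination number of a connected graph with prescribed degrees. Half of the vertices suffice in all connected cubic graphs but two, whereas this fails both for regular graphs of higher degree and for subcubic graphs~\cite{CHL}. We determine what replaces one half, asymptotically in the degree for regular graphs and exactly for graphs of bounded degree.

All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$, and $n$ for the order of the graph $G$ at hand. Given $S\subseteq V(G)$, the \emph{$I$-set} of $v$ is $I(S;v)=N[v]\cap S$. A vertex \emph{separates} two other vertices if it is adjacent to exactly one of them. The set $S$ is \emph{locating-dominating} (an \emph{LD-set}) if the $I$-sets of the vertices outside $S$ are non-empty and pairwise distinct~\cite{Slater}. The least size of an LD-set is the \emph{location-domination number} $\LD(G)$. Since our LD-sets contain most of the vertices, we mostly work with their complements. We call $T\subseteq V(G)$ \emph{omissible} if $V(G)\setminus T$ is an LD-set, and we denote the largest size of an omissible set by
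\[\nu(G)=n-\LD(G).\]

Vertices $u$ and $v$ are \emph{twins} if $N(u)=N(v)$ (\emph{open} twins) or $N[u]=N[v]$ (\emph{closed} twins), that is, if no vertex separates them. This is an equivalence relation. Each \emph{twin class} is a clique or an independent set, and it contains at most one vertex of any omissible set.

Most work on upper bounds has been guided by the conjecture that $\LD(G)\leq n/2$ when $G$ has neither twins nor isolated vertices~\cite{FH,GGM}. Bounds of about $2n/3$ were obtained in~\cite{FHLS,GGM}, and Bousquet et al.~\cite{BCFJM} lowered them to $\lceil 5n/8\rceil$. Foucaud and Henning~\cite{FH} settled the cubic case and asked whether twins could be permitted there. Chakraborty, Hakanen and Lehtil\"a~\cite{CHL} showed that they can.

\begin{theorem}[\cite{CHL}]\label{ThmCHL}
If $G\neq K_{3,3}$ is a connected subcubic graph that has at least seven edges and no open twins of degree $1$ or $2$, then $\LD(G)\leq n/2$.
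\end{theorem}

\noindent They also constructed connected subcubic graphs with $\LD(G)=7n/12$ and, for $r\geq4$, connected $r$-regular graphs with $\nu(G)=\frac73\cdot\frac{n}{r+1}$. In the other direction, Bollob\'as and Cockayne~\cite{BC} proved that a graph without isolated vertices has a minimum dominating set in which each vertex has an external private neighbour. These neighbours form an omissible set, so $\nu(G)\geq n/(\Delta+1)$ when the maximum degree is $\Delta$. For the related identifying codes, the dependence on the degree has received much attention, following the conjecture of Foucaud, Klasing, Kosowski and Raspaud~\cite{FKKR} that $n-n/\Delta+O(1)$ vertices suffice; see also~\cite{FP}. We know of no earlier tight bound of this kind for LD-sets.

\subsection{Our results}

Let $c_r$ be the limit superior, as $n\to\infty$, of the maximum of $\LD(G)/n$ over connected $r$-regular graphs of order $n$. The case $r=3$ of the following problem is posed in~\cite{CHL}.

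\begin{problem}\label{ProbReg}
Determine $c_r$.
\end{problem}

The bounds above place $r(1-c_r)$ between $1-o(1)$ and $\frac73$. Our main result, Theorem~\ref{ThmReg}, and the construction in Proposition~\ref{PropNecklace} close this gap:
\[1-\frac{5}{3r}\ \leq\ c_r\ \leq\ 1-\frac{5}{3r}+O\Big(\frac1{r\log r}\Big).\]
The examples in~\cite{CHL} also raise the question without regularity.

\begin{problem}\label{ProbMax}
Determine the largest value of $\LD(G)$ over connected graphs of order $n$ and maximum degree at most $\Delta$.
\end{problem}

We solve Problem~\ref{ProbMax} for all $\Delta\geq3$. For $2\leq n\leq\Delta+1$, stars show that the answer is $n-1$. For $n\geq\Delta+2$, Theorem~\ref{ThmMax} and Proposition~\ref{PropTrees} show that it is
\[n-\left\lceil\frac{(\Delta-1)(n-2)+2}{(\Delta-1)^2+1}\right\rceil.\]
Thus, without its condition on twins, the ratio $\frac12$ in Theorem~\ref{ThmCHL} becomes asymptotically $\frac35$.

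We do not determine $c_r$ for any fixed $r\geq 3$. For cubic graphs, Proposition~\ref{PropCubic} gives $c_3\geq\frac{13}{28}$, which exceeds the value $\frac49$ of $1-\frac5{3r}$.

\subsection{Structure of the paper}

Three general lemmas are collected in Subsection~\ref{SecLemmas}. Section~\ref{SecMax} contains the upper bound for bounded degree, and Section~\ref{SecReg} the upper bound for regular graphs. The constructions follow in Section~\ref{SecExamples}, and Section~\ref{SecConclusion} lists what remains open.

\subsection{Lemmas}\label{SecLemmas}

The idea of counting the $I$-sets of a set that is not yet locating is used in~\cite{BCFJM,FHLS,GGM}. We need it in the following form.

\begin{lemma}\label{LemCount}
If the vertices outside a set $C\subseteq V(G)$ have $t$ distinct non-empty $I$-sets with respect to $C$, then $\nu(G)\geq t$. In particular, $\nu(H)\leq\nu(G)$ for every induced subgraph $H$ of $G$.
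\end{lemma}
\begin{proof}
Choose one vertex outside $C$ for each of these $I$-sets. The chosen set is omissible, as its complement contains $C$. For the second statement, let $C$ be a minimum LD-set of $H$.
\end{proof}

\begin{lemma}\label{LemClasses}
Every graph $G$ has at most $3\nu(G)+1$ twin classes.
\end{lemma}
\begin{proof}
Let $T$ be an omissible set of size $\nu=\nu(G)$. The empty set and the sets $N(v)\setminus T$, for $v\in T$, are $\nu+1$ distinct sets. As in Bondy's theorem~\cite{Bondy}, their intersections with some set $C\subseteq V(G)\setminus T$ of size at most $\nu$ are still distinct. Indeed, while two intersections coincide, we can add an element to $C$ that increases the number of distinct intersections.

Let $R=V(G)\setminus(C\cup T)$, and suppose that $x\in R$ separates two vertices $u,v\in R$ with $I(C;u)=I(C;v)$. Consider the $I$-sets with respect to $C\cup\{x\}$. If $I(C;u)$ is empty, then one of $u,v$ has the $I$-set $\{x\}$, which no vertex of $T$ has. Otherwise, $u$, $v$ and at least $\nu-1$ vertices of $T$ have distinct non-empty $I$-sets. Both cases contradict Lemma~\ref{LemCount}.

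Hence, vertices of $R$ that have the same neighbours in $C\cup T$ are twins. By Lemma~\ref{LemCount} applied to $C\cup T$, the set $R$ meets at most $\nu+1$ twin classes. Since $|C\cup T|\leq2\nu$, we are done.
\end{proof}

Let $r\geq3$. A \emph{bead} in an $r$-regular graph is an induced copy of $K_{r,r}$ with one edge $wx$ deleted; see Figure~\ref{FigCubic}. We write its sides as $Q\cup\{w\}$ and $Q'\cup\{x\}$, and we call $w$ and $x$ its \emph{ports}. Each port has exactly one \emph{outer neighbour} outside the bead. A \emph{necklace} consists of $m\geq2$ beads with ports $w_i,x_i$ and the edges $x_iw_{i+1}$, with indices modulo $m$.

\begin{lemma}\label{LemBead}
An omissible set $T$ contains at most two vertices of a bead other than its ports. If $T$ contains four vertices of the bead, then the outer neighbours of both ports are outside $T$.
\end{lemma}
\begin{proof}
Each of $Q$ and $Q'$ consists of twins, which gives the first statement. In the second, $T$ contains $w$, $x$ and a vertex $u\in Q$. Only $x$ and the outer neighbour of $w$ separate $u$ and $w$, so this outer neighbour is not in $T$. The same argument applies to $x$.
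\end{proof}

\section{Graphs of bounded degree}\label{SecMax}

We build an omissible set from the leaves of a breadth-first search tree upwards. Exploring a connected graph so that each step reaches at most $\Delta-1$ new vertices is familiar from zero forcing~\cite{ACDP}. Here the difficulty is that edges outside the tree may destroy separation. We use the fact that a non-root vertex with $\Delta-1$ children has no such edge, while a vertex with fewer children leaves slack in the count.

\begin{theorem}\label{ThmMax}
Let $\Delta\geq3$, and let $G$ be a connected graph of order $n\geq\Delta+2$ and maximum degree at most $\Delta$. Then
\[\LD(G)\leq n-\left\lceil\frac{(\Delta-1)(n-2)+2}{(\Delta-1)^2+1}\right\rceil.\]
\end{theorem}
\begin{proof}
Put $k=\Delta-1$ and $q=k^2+1$. We have to show that $kn-q\nu(G)\leq2k-2$.

Fix a breadth-first search tree of $G$. The parent of each non-root vertex is the first of its neighbours to be scanned, and the depths of adjacent vertices differ by at most one. A non-root vertex is \emph{full} if it has $k$ children. The only neighbours of a full vertex are its parent and its children.

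We process each vertex $v$ after its children, using the first of the following rules that applies. The rules declare some vertices to be \emph{guards}, \emph{mark} some others, and give $v$ one of the types $F_0,F_1,L,O,P$.
\begin{enumerate}
\item[(R1)] If $v$ has a child of type $L$ or $P$, then $v$ is a guard. We mark all its children of type $P$, and one child of type $L$ if there is one. If $v$ is not full, then it has type $O$. If $v$ is full, then it has type $F_1$ when it has a child of type $L$, and type $F_0$ otherwise.
\item[(R2)] If $v$ has a child of type $F_0$ or two children of type $F_1$, then $v$ is marked and has type $O$.
\item[(R3)] If $v$ has a child of type $F_1$, then $v$ has type $P$. Its other children have type $O$.
\item[(R4)] Otherwise, $v$ has type $L$. All its children, if any, have type $O$.
\end{enumerate}
Let $C$ be the set of guards. No guard is marked.

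\medskip\noindent\textbf{Claim 1.} \emph{The marked vertices have distinct non-empty $I$-sets with respect to $C$.}

\smallskip
A marked vertex of type $L$ has a guard as its parent, and every other marked vertex has a full guard as a child. Thus, the $I$-sets are non-empty. Two marked vertices of type $L$ have different parents, and the parent that is scanned first separates them.

Now let $u$ be a marked vertex not of type $L$. Let $c$ be a child of $u$ that is a full guard, of type $F_0$ if possible. Suppose that another marked vertex $u'$ has the same $I$-set as $u$. Then $u'$ is adjacent to $c$, so it is a child of $c$. If $u'$ is not of type $L$, then it has a full guard as a child, and this guard is not adjacent to $u$. If $u'$ has type $L$, then $c$ has type $F_1$. By the choice of $c$, either a second child of $u$ is a full guard, or $u$ has type $P$ and its parent is a guard. In neither case is this guard adjacent to $u'$. These contradictions prove Claim 1.\caseend

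\medskip
Define the \emph{weight} of $v$ as $\omega(v)=ks-qt$, where $s$ is the order of the subtree rooted at $v$ and $t$ is the number of vertices marked while this subtree is processed.

\medskip\noindent\textbf{Claim 2.} \emph{A non-root vertex has weight at most $k$ if its type is $L$, at most $2k-1$ if it is $P$, at most $k-1$ if it is $F_0$ or $F_1$, and at most $0$ if it is $O$. A non-root vertex of type $O$ and weight $0$ is a guard with $k-1$ children.}

\smallskip
We use induction from the leaves. Let $v$ be any vertex, possibly the root, whose $d$ children satisfy the claim. Once it is marked, a child of type $P$ contributes at most $2k-1-q<0$ to $\omega(v)$. Hence,
\begin{equation}\label{EqWeights}
\omega(v)\leq
\begin{cases}
k+dk-q & \text{under (R1), with a child of type $L$},\\
k+(2k-1-q)+(d-1)(k-1) & \text{under (R1), with no such child},\\
k+d(k-1)-q & \text{under (R2)},\\
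2k-1 & \text{under (R3)},\\
k & \text{under (R4)}.
\end{cases}
\end{equation}
The first bound is $k-1$ for $d=k$ and is negative for $d<k$. The second equals $(k-1)(d-k+1)$. The third is negative for $d\leq k$. This proves Claim 2.\caseend

\medskip
At the root we have $d\leq k+1$, so its weight is at most $2k-1$ by~\eqref{EqWeights}. If the weight is at most $2k-2$, then the theorem follows from Claim 1 and Lemma~\ref{LemCount}. Assume that it equals $2k-1$.

Equality in the first line of~\eqref{EqWeights} requires all children to have type $L$ and weight $k$. Thus, there are two possibilities. Either the root is a guard $c$ with $k+1$ such children, or the root falls under (R3), its child $c$ of type $F_1$ has $k$ such children, and its other children have weight $0$. In both cases, $N(c)$ consists of $k+1$ vertices, none of which is a guard and exactly one of which is marked. Moreover, every child of a vertex of $N(c)$, other than $c$, has type $O$ and weight $0$.

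Since $n\geq k+3$, some $p\in N(c)$ has such a child $v$. By Claim 2, $v$ is a guard with $k-1$ children, so it has at most two neighbours in $N(c)$. As $k+1\geq3$, some $p'\in N(c)$ is not adjacent to $v$. We mark $p$ and $p'$ in place of the marked vertex of $N(c)$. They are separated from each other by $v$, and from all other marked vertices by $c$. Therefore, $kn-q\nu(G)\leq2k-1-q<2k-2$.
\end{proof}

The proof yields a linear-time algorithm. For $\Delta=3$, the theorem reads as follows.

\begin{corollary}
Every connected subcubic graph of order $n\geq5$ satisfies $\LD(G)\leq\lfloor(3n+2)/5\rfloor$.
\end{corollary}

\section{Regular graphs}\label{SecReg}

We first show that a regular graph with small $\nu(G)$ consists almost entirely of large twin classes. These classes already provide about two omitted vertices for every $r$ vertices, except in parts that resemble $K_{r+1}$ or $K_{r,r}$. In those parts, we construct three omissible sets at once and average their sizes.

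Until Theorem~\ref{ThmReg}, we assume that $G$ is a connected $r$-regular graph with $r\geq16$ and $\nu(G)\leq2n/r$, and that $G$ is not $K_{r+1}$, $K_{r,r}$ or a necklace.

By Lemma~\ref{LemClasses}, $G$ has at most $4\nu(G)\leq8n/r$ twin classes. Put $\ell=\lfloor\frac12\log_2r\rfloor$. For $a\in\{2,4,\dots,2^\ell\}$, let $s(a)$ be the number of vertices in twin classes of size less than $a$. Each class contributes less than $2$ to $\sum_a s(a)/a$. Hence, we may fix $a$ such that
\begin{equation}\label{EqScale}
2\leq a\leq\sqrt r\qquad\text{and}\qquad s(a)\leq\frac{16an}{r\ell}.
\end{equation}
A twin class and its vertices are \emph{large} if the class has at least $a$ vertices, and \emph{small} otherwise.

For any vertex $v$, let $\Lambda(v)$ be the union of the large classes that contain a neighbour of $v$. Then $\Lambda(v)\subseteq N[v]$, and $\Lambda(v)\setminus\{v\}$ is the set of large neighbours of $v$. A \emph{cluster} is a maximal set $Q$ of large vertices on which $\Lambda$ takes a constant value, denoted by $\Lambda(Q)$. Each cluster is a union of twin classes. For large $u$ and $v$, we have $u\in\Lambda(v)$ if and only if $v\in\Lambda(u)$. Consequently, $\Lambda(Q)$ is a union of clusters. It follows that all vertices of a cluster have the same number of large neighbours and, by regularity, the same number of small neighbours.

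A cluster is \emph{typical} if each of its vertices has fewer than $a/2$ small neighbours. In that case, $|\Lambda(Q)|>r-a/2$. Since $|\Lambda(v)|\leq r+1$ and large classes have at least $a\geq2$ vertices, every cluster $Q$ and every vertex $v$ satisfy
\begin{equation}\label{EqFull}
|Q|>r-a/2\ \text{ and }\ Q\subseteq\Lambda(v)\quad\Longrightarrow\quad\Lambda(v)=Q.
\end{equation}

A \emph{block} is a set $Q\cup Q'$, where $Q$ and $Q'$ are typical clusters with $\Lambda(Q)=Q'$ and $\Lambda(Q')=Q$. Both clusters then have more than $r-a/2$ vertices. If $Q=Q'$, then we have a \emph{clique block}, with at most $r+1$ vertices. Otherwise we have a \emph{bipartite block}, with at most $2r$ vertices. Distinct blocks are disjoint. Finally, a large vertex $v$ is \emph{ordinary} if $\Lambda(v)$ contains at least two clusters.

\begin{lemma}\label{LemStructure}
All but at most $100n/\ell$ vertices are ordinary or belong to a block.
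\end{lemma}
\begin{proof}
By~\eqref{EqScale}, there are at most $4n/\ell$ small vertices. Counting the edges at small vertices shows that the non-typical clusters contain at most $2rs(a)/a\leq32n/\ell$ vertices.

It remains to consider typical clusters $Q$ for which $\Lambda(Q)$ is a single cluster $Q'$. Every $v\in\Lambda(Q')$ has $Q'\subseteq\Lambda(v)$, so $\Lambda(v)=Q'$ by~\eqref{EqFull}, and hence $v\in Q$. Thus, $\Lambda(Q')=Q$. If $Q'$ is typical, then $Q\cup Q'$ is a block. Otherwise, we use that $Q'$ determines $Q$ and $|Q|\leq r+1\leq2|Q'|$. The clusters $Q$ of this last kind therefore contain at most $64n/\ell$ vertices in total.
\end{proof}

A vertex $v$ \emph{splits} a cluster $Q$ if $\Lambda(v)\cap Q$ is a non-empty proper subset of $Q$. Such a vertex is small. A block is \emph{mixed} if one of its clusters contains at least two twin classes, and \emph{pure} otherwise. In each mixed block $B$, we fix one such cluster $Q_B$. Let $Z$ be a set of small vertices that contains exactly one vertex for each value taken by $\Lambda$ on the small vertices.

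\begin{lemma}\label{LemMixed}
After discarding mixed blocks with at most $2n/\sqrt r$ vertices in total, we can assign to each remaining mixed block $B$ two distinct vertices $z_B,z'_B\in Z$ that split $Q_B$, so that the vertices $z_B$ are pairwise distinct.
\end{lemma}
\begin{proof}
Let $u\in Q_B$, and let $u'$ lie in another twin class of $Q_B$. These vertices are separated only by small vertices, and they have equally many small neighbours. Hence, some small vertex is adjacent to $u$ and not to $u'$. It follows that $Q_B$ is covered by the sets $\Lambda(z)$, where $z\in Z$ splits $Q_B$. In particular, there are at least two such vertices $z$.

Moreover, $|\Lambda(z)|\leq r$ and $|Q_B|>r-a/2$. Thus, for any $j$ of the clusters $Q_B$, at least $j(1-\frac a{2r})$ vertices of $Z$ split one of them. Let $m\leq2n/r$ be the number of mixed blocks. By the deficiency form of Hall's theorem, we can choose distinct vertices $z_B$ for all but at most $\frac{ma}{2r}$ blocks. The exceptional blocks contain at most $ma\leq2n/\sqrt r$ vertices.
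\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{LemThree}
Let $b_0$ be the number of clusters $Q$ outside the blocks with $\Lambda(Q)\neq\emptyset$. Let $b_1$ and $b_2$ be the numbers of clique blocks and bipartite blocks, respectively, that are not discarded. Then
\[3\nu(G)\geq3b_0+5b_1+10b_2.\]
\end{lemma}
\begin{proof}
We construct omissible sets $T_1,T_2,T_3$. Each of them contains a \emph{representative} from every cluster $Q$ with $\Lambda(Q)\neq\emptyset$. The representative is arbitrary unless we specify it below. It suffices to make, over the three sets, two further insertions for each clique block and four for each bipartite block that is not discarded.

Each $T_i$ will contain at most one vertex of each large class, and only vertices $v$ with $\Lambda(v)\neq\emptyset$. For $v\in T_i$, every large class in $\Lambda(v)$ then contains a neighbour of $v$ outside $T_i$. Thus, $N(v)\setminus T_i$ is non-empty and determines $\Lambda(v)$. Consequently, \emph{we only need to separate vertices of $T_i$ on which $\Lambda$ takes the same value}.

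If $Q$ is a cluster of a block, then a \emph{port of $Q$} is a small vertex $w$ with $\Lambda(w)=\Lambda(Q)$. No vertex is a port of two clusters, and no port splits a cluster. In a pure block $Q\cup Q'$, a small neighbour of a vertex of $Q$ is adjacent to all of $Q$. By~\eqref{EqFull}, the small neighbours of a vertex of $Q$ are therefore exactly the ports of $Q'$.

\begin{case}[Mixed blocks]
Consider the digraph on $Z$ with the arcs $z_Bz'_B$ from Lemma~\ref{LemMixed}. It has no loops and all out-degrees are at most one, so it has a proper colouring with the colours $1,2,3$. We insert $z_B$ into $T_i$, where $i$ is its colour. For each $i$, at least one of $z_B,z'_B$ is outside $T_i$; this remains so, since only ports are inserted in the other cases. We put two vertices of $Q_B$ separated by this vertex into $T_i$, one of them as the representative. They lie in different twin classes.

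The sets $\Lambda(z_B)$ are pairwise distinct and are not unions of clusters, so the vertices $z_B$ need no further separation. We have made four insertions for each mixed block that is not discarded.\caseend
\end{case}

\begin{case}[Pure clique blocks]
Let $Q$ be such a block and let $u\in Q$. Then $N[u]$ consists of $Q$ and its ports. Since $G\neq K_{r+1}$, there is a port $w$. If $w$ were adjacent to all other ports, then $N[w]=N[u]$ by regularity, which is impossible as $w$ is small. Hence, some port $w'\neq w$ is not adjacent to $w$. We insert $w$ into $T_1$ and $w'$ into $T_2$. Each of them separates the other from the representative of $Q$.\caseend
\end{case}

Now let $Q\cup Q'$ be a pure bipartite block. Its \emph{defect graph} is the bipartite graph in which a port of $Q$ and a port of $Q'$ are joined when they are not adjacent in $G$. Let $w$ be a port of $Q$ and let $u\in Q$. The set $N(u)\setminus N(w)$ is the neighbourhood of $w$ in the defect graph. We call the vertices of $N(w)\setminus N(u)$ the \emph{outer neighbours} of $w$. They are the small neighbours of $w$ that are not ports of $Q'$. These two sets have the same size by regularity, and they are non-empty because $w$ is not a twin of $u$. We call the vertices in their union the \emph{helpers} of $w$. Every helper separates $w$ from the representative of $Q$. The same definitions apply to the ports of $Q'$.

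Since $G\neq K_{r,r}$, the block has a port. Its defect graph has no isolated vertices, so it has two disjoint edges or it is a star.

\begin{case}[Pure bipartite blocks whose defect graph has two disjoint edges]
Let the edges be $wx$ and $w'x'$, where $w$ and $w'$ are ports of $Q$. We insert $w$ and $x'$ into $T_1$, $x$ into $T_2$, and $w'$ into $T_3$. Each set receives at most one port of each cluster, and each inserted port has a helper outside that set.\caseend
\end{case}

\begin{case}[Pure bipartite blocks whose defect graph is a star]
We treat all these blocks together. A block is a \emph{link} if its defect graph is a single edge; together with its two ports, it is then a bead. Otherwise the block is a \emph{fan}. The defect graph of a fan has a \emph{centre} and at least two leaves. We fix two of the leaves and call them \emph{active} and \emph{passive}.

The ports of the links and the active leaves are called \emph{light}. We will insert each light vertex into two of the sets, and each centre and each passive leaf into one. This gives four insertions for every link and every fan. It also ensures that every small vertex that is not light lies in at most one of the sets.

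A light vertex has exactly two helpers, both small. Among light vertices, being a helper is a symmetric relation, so it defines a graph of maximum degree at most two. A cycle in this graph contains no active leaf, since centres are not light. Its links and their ports would therefore form a necklace, which would be all of $G$. Thus, every component is a path, which we call a \emph{chain}.

Let $v_1,\dots,v_p$ be a chain, and extend it by non-light vertices $v_0$ and $v_{p+1}$ so that the helpers of $v_j$ are $v_{j-1}$ and $v_{j+1}$ for $1\leq j\leq p$. We will choose a bijection $\varphi\colon\mathbb Z_3\to\{1,2,3\}$ for the chain, and insert each light vertex $v_j$ into the two sets other than $T_{\varphi(j)}$. Every light vertex then has a helper outside each set that contains it, provided that
\begin{equation}\label{EqEnds}
v_0\notin T_{\varphi(0)}\qquad\text{and}\qquad v_{p+1}\notin T_{\varphi(p+1)}.
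\end{equation}

An active leaf is always an end of its chain. Suppose that $v_1$ is active, that $v_0$ is the centre of its fan, and that $y$ is the passive leaf. We insert
\begin{equation}\label{EqFan}
y\ \text{ into }\ T_{\varphi(1)}\qquad\text{and}\qquad v_0\ \text{ into }\ T_{\varphi(2)}.
\end{equation}
Then no set contains both $v_1$ and $y$, the vertices $y$ and $v_0$ serve as helpers of each other, and the first condition of~\eqref{EqEnds} holds. A fan at the other end is treated symmetrically.

It remains to choose the bijections so that~\eqref{EqEnds} holds everywhere. For chains with two active leaves any choice works, and we fix these first.

Next consider the chains with exactly one active leaf, numbered as above. Each has a single remaining condition, which concerns $v_{p+1}$. Suppose first that $v_{p+1}\in\{v_0,y\}$. The condition then holds for every $\varphi$, except when $v_{p+1}=v_0$ and $p\equiv1\pmod 3$, or $v_{p+1}=y$ and $p\equiv0\pmod3$. In these two situations we exchange the roles of $y$ and $v_0$ in~\eqref{EqFan}, after which~\eqref{EqEnds} holds for every $\varphi$. We must now separate $v_1$ and $y$, which both lie in $T_{\varphi(2)}$. We have $p>1$, because the two helpers of $v_1$ are distinct. Hence, $v_2$ is a port of a link and $v_1$ is its only outer neighbour. Thus, $v_2$ separates $v_1$ and $y$, and $v_2\notin T_{\varphi(2)}$.

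Among the chains with one active leaf, draw an arc from a chain to a different chain if the vertex $v_{p+1}$ of the former is the centre or the passive leaf of the fan of the latter. All out-degrees are at most one, so the directed cycles are disjoint. Along a directed cycle of length $t\geq2$, with bijections $\varphi_1,\dots,\varphi_t$, the conditions have the form
\[\varphi_s(\alpha_s)\neq\varphi_{s+1}(\beta_{s+1})\qquad(s\in\mathbb Z_t)\]
for some fixed $\alpha_s,\beta_s\in\mathbb Z_3$. Arrange the pairs $(1,\beta_1),(1,\alpha_1),\dots,(t,\beta_t),(t,\alpha_t)$ cyclically, listing a pair only once when $\alpha_s=\beta_s$. There are at least two pairs, so we can colour them with $1,2,3$ so that consecutive pairs get different colours. This colouring extends to bijections $\varphi_s$ that satisfy the conditions. We treat the other chains with one active leaf in an order in which each comes after its out-neighbour, if it has one. For each of them, at most one value of $\varphi(p+1)$ is forbidden.

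Finally, for a chain without active leaves, \eqref{EqEnds} forbids at most one value of $\varphi(0)$ and at most one value of $\varphi(p+1)$. A suitable bijection exists whether or not $p+1\equiv0\pmod3$.\caseend
\end{case}

The four cases cover all blocks that are not discarded. Hence, $T_1$, $T_2$ and $T_3$ are omissible and their sizes add up to at least $3b_0+5b_1+10b_2$.
\end{proof}

We now drop the standing assumptions and prove our main result.

\begin{theorem}\label{ThmReg}
There is an absolute constant $K$ such that, for every $r\geq3$, every connected $r$-regular graph $G$ of order $n$ satisfies
\[\LD(G)\leq n-\Big(\frac53-\frac K{\log r}\Big)\frac nr+2.\]
\end{theorem}
\begin{proof}
By choosing $K$ large, we may assume that $r\geq16$. We may also assume that $\nu(G)\leq2n/r$. The inequality $\nu(G)\geq\frac{5n}{3r}-2$ holds for $K_{r+1}$ and $K_{r,r}$, as $\nu(K_{r+1})=1$ and $\nu(K_{r,r})=2$. It holds for necklaces by Proposition~\ref{PropNecklace}, whose proof does not use this section. Thus, we may apply the lemmas above.

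Let $n_0$ be the number of ordinary vertices, and let $n_1$ be the number of vertices in blocks that are not discarded. Every ordinary vertex lies in $\Lambda(Q)$ for at least two clusters $Q$, none of which is in a block. Hence, $(r+1)b_0\geq2n_0$. We also have $n_1\leq(r+1)(b_1+2b_2)$. Lemmas~\ref{LemStructure}, \ref{LemMixed} and~\ref{LemThree} now give
\[3\nu(G)\geq\frac{6n_0+5n_1}{r+1}\geq\frac{5n}{r+1}\Big(1-\frac{100}\ell-\frac2{\sqrt r}\Big).\]
Since $\ell=\lfloor\frac12\log_2r\rfloor$, the theorem follows.
\end{proof}

Together with Proposition~\ref{PropNecklace}, this solves Problem~\ref{ProbReg} asymptotically in the degree.

\begin{corollary}
We have $r(1-c_r)\to\frac53$ as $r\to\infty$.
\end{corollary}

\section{Examples}\label{SecExamples}

We now give the constructions that match our upper bounds, beginning with Theorem~\ref{ThmMax}.

\begin{proposition}\label{PropTrees}
For all $\Delta\geq3$ and $n\geq\Delta+2$, some tree of order $n$ and maximum degree at most $\Delta$ attains the bound of Theorem~\ref{ThmMax}.
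\end{proposition}
\begin{proof}
Let $k=\Delta-1$ and $t=\lceil(k(n-2)+2)/(k^2+1)\rceil$, and note that $t\geq2$. Write $t-2=ik+j$ with $0\leq j<k$. The definition of $t$ gives $n\leq kt+2+(t-2)/k$, and hence $n\leq kt+2+i$.

Start from a path on $i+j+2$ vertices. Attach $k$ leaves to each of its ends, and $k-1$ leaves to each of $j$ inner vertices. Join each of the other $i$ inner vertices $v$ to the centres of $k-1$ new copies of $K_{1,k}$, and subdivide one of these $k-1$ edges by a vertex $v'$. The resulting tree $H$ has maximum degree $k+1$ and order
\[2(k+1)+jk+i(k^2+1)=kt+2+i.\]

Let $T$ be omissible in $H$. A vertex and the leaves attached to it contain at most one vertex of $T$. Furthermore, $v$, $v'$ and the star attached to $v'$ contain at most two vertices of $T$. Indeed, if $v,v'\in T$, then the centre $c$ of this star is outside $T$ and $v'$ has the $I$-set $\{c\}$, so no leaf at $c$ is in $T$. Therefore, $\nu(H)\leq2+j+ik=t$. By Lemma~\ref{LemCount}, any subtree $G$ of $H$ of order $n$ has $\nu(G)\leq t$, and equality holds by Theorem~\ref{ThmMax}.
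\end{proof}

Necklaces are a bipartite counterpart of the rings of cliques in~\cite{CHL}. They show that the constant $\frac53$ in Theorem~\ref{ThmReg} cannot be increased.

\begin{proposition}\label{PropNecklace}
For $r\geq3$, an $r$-regular necklace $G$ of order $n$ has $\LD(G)=n-\lfloor\frac{5n}{3r}\rfloor$.
\end{proposition}
\begin{proof}
Let $m=n/(2r)$ be the number of beads, and let $T$ be omissible. Suppose that exactly $f$ beads contain four vertices of $T$. By Lemma~\ref{LemBead}, we have $|T|\leq3m+f$. The same lemma gives $2f$ distinct ports outside $T$, so $|T|\leq4m-2f$. Twice the first inequality plus the second gives $3|T|\leq10m$.

Conversely, regard $w_1,x_1,\dots,w_m,x_m$ as the consecutive vertices of an auxiliary cycle, and let $D$ be a dominating set of this cycle of size $\lceil2m/3\rceil$. Let $T$ consist of the ports outside $D$ and of one non-port vertex from each side of each bead. The remaining non-port vertices dominate $T$ and determine the bead and the side of each vertex of $T$. A port is separated from the other vertices of its side by each of its two neighbours on the auxiliary cycle. Hence, $T$ is omissible, and $|T|=4m-\lceil2m/3\rceil=\lfloor10m/3\rfloor$.
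\end{proof}

For cubic graphs, we can do better than necklaces by making several subgraphs compete for the same $I$-set. The general plan of attaching gadgets to a simple base graph is that of the constructions of Kostochka and Stodolsky~\cite{KS} for ordinary domination.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[
v/.style={circle,draw,thick,inner sep=0pt,minimum size=6pt},
b/.style={rectangle,draw,thick,rounded corners,minimum width=8mm,minimum height=4.5mm}]
\node[v,label=below:$x$] (x) at (0,1) {};
\node[v,label=above:$Q$] (q1) at (1,1.5) {};
\node[v] (q2) at (1,0.5) {};
\node[v,label=above:$Q'$] (p1) at (2,1.5) {};
\node[v] (p2) at (2,0.5) {};
\node[v,label=below:$w$] (w) at (3,1) {};
\draw[thick] (x)--(q1)--(p1)--(w)--(p2)--(q2)--(x) (q1)--(p2) (q2)--(p1);
\draw[thick,dashed] (x)--(-0.7,1) (w)--(3.7,1);

\node[v,label=below:$z_i$] (z) at (6.5,0) {};
\node[v,label=below:$g$] (g) at (8.2,0) {};
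\node[v,label=below:$h$] (h) at (9.8,0) {};
\node[v,label=below:$z_{i+1}$] (zz) at (11.3,0) {};
\node[b] (e) at (9,0.9) {};
\node[v,label=right:$v$] (v) at (6.5,0.7) {};
\node[b] (b1) at (5.6,1.5) {};
\node[b] (b2) at (6.5,2.3) {};
\node[b] (b3) at (7.4,1.5) {};
\draw[thick] (z)--(g)--(h)--(zz) (g)--(e)--(h) (z)--(v)--(b1)--(b2)--(b3)--(v);
\draw[thick,dashed] (z)--(5.5,0) (zz)--(12,0) (zz)--(11.3,0.7);
\end{tikzpicture}
\caption{A bead for $r=3$, and one period of the first construction in Proposition~\ref{PropCubic}. Each box stands for a bead.}\label{FigCubic}
\end{figure}

\begin{proposition}\label{PropCubic}
There are
\begin{enumerate}
\item arbitrarily large connected cubic graphs with $\LD(G)=13n/28$; and
\item arbitrarily large $2$-connected cubic graphs with $\LD(G)=6n/13$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use two kinds of \emph{pieces}. A \emph{short piece} has $8$ vertices. It consists of a bead and two adjacent \emph{terminals} $g$ and $h$, each joined to one port of the bead. A \emph{long piece} has $19$ vertices. It is obtained from a necklace with three beads by subdividing one edge between beads with a \emph{terminal} $v$. In both constructions, each terminal is joined to one \emph{hub}, which is a vertex outside all pieces. The \emph{quota} of a short piece is $4$, and that of a long piece is $9$.

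Let $S$ be an LD-set of such a graph. We claim that a piece with fewer vertices of $S$ than its quota misses the quota by exactly one and has a terminal outside $S$ whose $I$-set is a single hub. By Lemma~\ref{LemBead}, every bead has at least two non-port vertices in $S$. Call a bead \emph{thin} if it has only two vertices in $S$. The ports of a thin bead are outside $S$, and their outer neighbours are in $S$.

Suppose that a short piece has at most three vertices in $S$. Its bead is not thin, since otherwise $g,h\in S$. Thus, the bead has exactly three vertices in $S$, at most one of which is a port, and $g,h\notin S$. One of $g,h$ is then dominated only by its hub.

Suppose that a long piece has at most eight vertices in $S$. Let $B_1,B_2,B_3$ be its beads in order, starting from $v$. At least one of them is thin, and two adjacent beads cannot both be thin. If $B_1$ and $B_3$ are both thin, then $v$ and both ports of $B_2$ are in $S$, which gives at least nine vertices. Hence, exactly one bead is thin, the other two have three vertices in $S$ each, and $v\notin S$. The thin bead must then be $B_2$. The ports of $B_1$ and $B_3$ next to $B_2$ are in $S$, so their ports next to $v$ are not. Thus, $v$ is dominated only by its hub, and the claim is proved.

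Distinct vertices outside $S$ have distinct $I$-sets. Therefore, the number of pieces that miss their quota is at most the number of hubs in $S$, and $|S|$ is at least the sum of the quotas.

For the first family, arrange $m\geq2$ hubs $z_1,\dots,z_m$ cyclically, connect consecutive hubs through short pieces, and attach a long piece to each hub, as in Figure~\ref{FigCubic}. Then $n=28m$ and the quotas add up to $13m$. For the second family, take a $2$-connected cubic graph on $m$ hubs and replace each edge by a short piece. Then $n=13m$ and the quotas add up to $6m$.

Both values are attained. Take one non-port vertex from each side of each bead, and both terminals of each short piece. In the first family, also take all hubs and, in each long piece, the outer neighbours of the ports of $B_2$. Every omitted port has its outer neighbour or the other port of its bead in this set, so the omitted vertices of the beads are located as in Proposition~\ref{PropNecklace}. The other omitted vertices are the terminals $v$ in the first family and the hubs in the second. Their $I$-sets are non-empty, pairwise distinct and contain no vertex of a bead.
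\end{proof}

\section{Conclusion}\label{SecConclusion}

We have shown that an LD-set of a large connected $r$-regular graph can always omit about $\frac{5n}{3r}$ vertices when $r$ is large, and that necklaces allow no more. Without regularity, we have determined the extremal function exactly, and it is attained by trees.

The question of~\cite{CHL} on cubic graphs is not settled here. Proposition~\ref{PropCubic} shows that the asymptotic ratio $\frac12$ given by Theorem~\ref{ThmCHL} cannot be lowered by more than $\frac1{28}$, and we have found no better construction.

\begin{oproblem}
Is $c_3=\frac{13}{28}$? Is the corresponding constant for $2$-connected cubic graphs $\frac6{13}$?
\end{oproblem}

The logarithm in Theorem~\ref{ThmReg} comes only from the choice of the threshold $a$ in~\eqref{EqScale}, and we do not expect it to reflect the truth.

\begin{oproblem}
Is $c_r=1-\frac5{3r}+O(r^{-2})$?
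\end{oproblem}

\end{document}
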